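\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bsigma}{{\boldsymbol{\sigma}}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sol}{sol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\cov}{cov}

\title{The Limits of Proportional Representation with Short Ballots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When there are too many candidates for anyone to rank, a platform may ask each voter about only $t$ of the $m$ candidates. Halpern, Hossain, and Tucker-Foltz showed that single transferable vote cannot be computed from such queries for any $t<m$, and left committee selection open. We determine exactly how much survives of the guarantee for which that rule is used, proportionality for solid coalitions. For $k$ seats, the best achievable quota is the value of an explicit linear program that depends on $k$ and $t$ but not on $m$. One deterministic algorithm attains this quota for all $k$ simultaneously, and no algorithm can guarantee a smaller one with any number of queries. It follows that the Droop quota needs queries of size exactly $k+1$, while the Hare quota needs only $\Theta(\sqrt{k\log k})$. For fixed $k$, the number of queries is linear in $m$ if they are chosen adaptively, whereas nonadaptive algorithms need $\Theta(m^{k+1})$ for the Droop quota. Finally, when responses come from sampled voters, we show that the Hare quota can be met with polynomially many voters precisely when $t=\Omega(k)$.
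\end{abstract}

\section{Introduction}

Many collective decisions ask for a slate of winners that reflects the diversity of an electorate. A city fills a council, a deliberation platform summarizes thousands of comments by a few, and a leaderboard recommends several models to users with different needs. For ranked ballots, the classical standard is \emph{proportionality for solid coalitions} (PSC) \citep{Dummett}. It says that if more than $\ell$ quotas of voters rank some set of candidates above all others, then that set should receive $\ell$ seats. PSC is a central argument for single transferable vote (STV) \citep{Woodall}.

The standard rules satisfying PSC read every ballot from the top down. This presumes that voters can find their favorites in the whole field, which is unrealistic when the field is large. A platform can instead show each participant $t$ candidates and ask for a ranking of those. Halpern, Hossain, and Tucker-Foltz \citep{HHT} formalized this as a query model and reached a discouraging conclusion. Even with the exact distribution of rankings on every proper subset of the candidates, no algorithm finds the plurality winner or the single-winner STV outcome more reliably than a random guess. They named committee selection with rankings as a direction for future work.

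Their result concerns particular rules, and it leaves open whether the purpose of those rules can be served in another way. PSC looks like a hard case. It refers to the very top of each voter's ranking, which short queries never locate, and it makes demands on behalf of exponentially many sets of candidates. How much proportionality can be guaranteed when every voter ranks only $t$ candidates?

\subsection{Contributions}

We answer this question exactly. Define
\begin{equation}\label{eq:qstar}
q^*(k,t):=\min\left\{\frac1{k+1}\sum_{j=0}^{k}p(j)\;:\;\deg p<t,\quad p(0)\ge1,\quad p(1),\dots,p(k)\ge0\right\},
\end{equation}
where $p$ ranges over real polynomials. Our main result (Theorem~\ref{thm:main}) is that queries of size $t$ can guarantee PSC for $k$ seats with quota $q$ if and only if $q\ge q^*(k,t)$. The number of candidates plays no role. The algorithm returns a single ranking whose top $k$ candidates meet the optimal quota for every $k$. The impossibility already holds for the simplest consequence of PSC, that a candidate ranked first by more than a quota must win.

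The algorithm repeatedly finds, among $k+1$ candidates, one whom no solid coalition needs. It does so by holding a sequence of elections on subsets of these candidates, using the optimal polynomial in \eqref{eq:qstar} as a scoring vector. A candidate who has collected more than its share of points sits out until the others catch up. We show that a candidate who falls far behind is safe to remove. The dual of \eqref{eq:qstar} yields indistinguishable profiles that rule out every smaller quota.

We then evaluate the threshold (Theorem~\ref{thm:values}). The two traditional quotas are nearly equal as numbers, but they need very different ballots. The Droop quota $\frac1{k+1}$ requires $t=k+1$, and the Hare quota $\frac1k$ requires only $t=\Theta(\sqrt{k\log k})$. As the committee grows, the best quota decreases to $1/\lfloor(t+1)^2/4\rfloor$. For example, ballots of ten candidates suffice to fill $100$ seats with a quota of $4.6\%$, however large the field is.

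Finally, we count queries and voters. For fixed $k$, a linear number of adaptive queries suffices, while nonadaptive algorithms must solve a covering problem (Theorem~\ref{thm:queries}). This contrasts with scoring rules, for which adaptivity does not help deterministic algorithms \citep{HHT}. If each response is the ballot of one sampled voter, the shortest ballots become expensive: for the Hare quota, the number of voters needed is $k^{\Theta(k/t)}$, up to factors polynomial in $m$ and $k$ (Theorem~\ref{thm:samples}).

\subsection{Related Work}

Our model is that of \citep{HHT}, where the computable positional scoring rules are characterized, building on Bentert and Skowron \citep{BS}. Rules with the same information have been studied for metric distortion \citep{CRTW}. For approval ballots, Halpern et al.\ \citep{HKPTW} obtain proportional committees from small queries and separate adaptive from nonadaptive algorithms. For rankings, Haghtalab et al.\ \citep{HPSWY} achieve approximate local stability with $\widetilde O(k)$ adaptive pairwise comparisons per user, and argue that PSC carries over poorly to their setting. Kehne \citep{Kehne} studies how many complete ballots must be sampled for proportionality.

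Two ideas from the full-information literature enter our algorithms. Aziz et al.\ \citep{ALPPR} show that deleting one loser at a time gives a ranking whose prefixes all satisfy PSC. Dong and Peters \citep{DP} show that PSC can be maintained as candidates arrive one at a time. Comparing $k+1$ candidates at once also underlies Sequential STV \citep{Hill} and Schulze STV \citep{Schulze}. Given these works, the positive result at the endpoint $t=k+1$ is a short step. What is new here is the algorithm for $t\le k$, where the profile is hidden even on $k+1$ candidates, together with the matching impossibility. Our device of letting candidates sit out is related to the keep factors in Meek's version of STV \citep{Meek}.

Program \eqref{eq:qstar} is the dual of a discrete moment problem \citep{Prekopa}. Square-root thresholds for such problems are familiar from approximate inclusion--exclusion \citep{LN,KLS}, and they also govern the learning of choice probabilities from small slates \citep{CGKPT}. Those works estimate the probabilities of given events. We need to satisfy exponentially many constraints, at the exact threshold, without being able to estimate them all.

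\section{Preliminaries}

\subsection{Voter preferences}

Let $C$ be a set of $m$ candidates. A \emph{profile} $\bsigma$ is a probability distribution over strict rankings of $C$. Unless stated otherwise, probabilities refer to a voter drawn from $\bsigma$. We write $\bsigma|_S$ for the induced distribution over rankings of $S\subseteq C$. The notation $a\succ B$ means that the voter prefers $a$ to every member of $B$, which is true when $B$ is empty. The \emph{solid support} of a nonempty set $A\subseteq C$ is
\[
\sol(A):=\Pr[a\succ C\setminus A\text{ for all }a\in A].
\]
In particular, $\sol(\{c\})$ is the plurality score of $c$.

\subsection{Proportionality}

A \emph{committee} is a set $W$ of $k$ candidates, where $1\le k<m$. Throughout, we write $N:=k+1$. For a quota $q>0$, the committee satisfies \emph{$q$-PSC} if, for every nonempty $A\subseteq C$ and every positive integer $\ell$,
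\[
\sol(A)>\ell q\quad\Longrightarrow\quad|W\cap A|\ge\min(\ell,|A|).
\]
Smaller quotas are more demanding. \emph{Droop-PSC} is the case $q=\frac1{k+1}$. \emph{Hare-PSC} draws the same conclusion from $\sol(A)\ge\ell/k$, so it follows from $q$-PSC for any $q<\frac1k$.

\subsection{Query model}

A \emph{$t$-query algorithm} may submit any set $S\subseteq C$ with $|S|\le t$ and receive $\bsigma|_S$. It may be randomized, and it may choose each query after seeing earlier responses. It is \emph{nonadaptive} if its queries are fixed in advance. Responses are exact, except in Section~\ref{sec:samples}.

\section{A Moment-Matching Construction}

We first describe the profiles behind our lower bounds. Call a polynomial $p$ \emph{admissible} for $(k,t)$ if it satisfies the constraints in \eqref{eq:qstar}, and write $\bar p$ for its average over $\{0,\dots,k\}$. Call a distribution $\nu$ on $\{0,\dots,k\}$ \emph{$t$-balanced} if every polynomial of degree less than $t$ has the same expectation under $\nu$ as under the uniform distribution.

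\begin{lemma}\label{lem:dual}
The minimum in \eqref{eq:qstar} is attained, and it equals the maximum of $\nu(0)$ over $t$-balanced distributions $\nu$ on $\{0,\dots,k\}$.
\end{lemma}

\begin{proof}
Consider the linear program that maximizes $\nu(0)$ subject to $\nu\ge0$ and $\sum_j\nu(j)j^i=\frac1N\sum_jj^i$ for $0\le i<t$. The constraint for $i=0$ makes $\nu$ a distribution, so the program is bounded. The uniform distribution is feasible. The dual variables are the coefficients of a polynomial $p$ of degree less than $t$. The dual constraints say that $p$ is admissible, and the dual objective is $\bar p$. Strong duality gives the claim.
\end{proof}

Fix a set $Q$ of $k+1$ candidates, a candidate $c\in Q$, and a distribution $\nu$ on $\{0,\dots,k\}$. The profile $\bsigma^{c,\nu}$ is generated as follows. Order $Q\setminus\{c\}$ uniformly at random. Independently draw $J\sim\nu$, and insert $c$ so that exactly $J$ candidates are above it. Finally, append $C\setminus Q$ at the bottom in a fixed order. In this profile, $\sol(\{c\})=\nu(0)$. If $\nu$ is uniform, then $Q$ is ordered uniformly and the profile does not depend on $c$. We call that profile $\bsigma^Q$.

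\begin{lemma}\label{lem:construction}
If $\nu$ is $t$-balanced, then $\bsigma^{c,\nu}|_S=\bsigma^Q|_S$ for every $S\subseteq C$ with $|S\cap Q|\le t$.
\end{lemma}

\begin{proof}
Candidates outside $Q$ are placed identically in both profiles, so we may assume $S\subseteq Q$. In both profiles the order of $S\setminus\{c\}$ is uniform and independent of the position of $c$ within $S$. This settles the case $c\notin S$. Otherwise, let $s=|S|$. Given $J$, exactly $i$ members of $S$ are above $c$ with probability
\[
\binom Ji\binom{k-J}{s-1-i}\Big/\binom k{s-1}.
\]
This is a polynomial in $J$ of degree at most $s-1<t$, so its expectation is the same in both profiles.
\end{proof}

\section{Achievable Quotas}

The construction involves only $k+1$ candidates. In this section we show that no number of additional candidates makes the problem harder. We begin with the task of removing one candidate from $k+1$.

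\subsection{Finding a safe candidate}

Fix $Q\subseteq C$ with $|Q|=k+1$. For a nonempty set $A\subseteq Q$, define
\[
\supp_Q(A):=\min_{a\in A}\Pr[a\succ Q\setminus A].
\]
If $A\subseteq C$ meets $Q$, then $\supp_Q(A\cap Q)\ge\sol(A)$. We call $c\in Q$ \emph{$q$-safe in $Q$} if $\supp_Q(A)\le|A|q$ for every $A\subseteq Q$ that contains $c$.

Let $p$ be admissible for $(k,t)$. For $a\in R\subseteq Q$, let $J_{a,R}$ be the number of members of $R$ that a voter ranks above $a$, and set
\[
\score_R(a):=\E[p(J_{a,R})].
\]
This is a positional score on $R$, of the kind shown to be computable in \citep{BS,HHT}. To see this directly, note that $p(x)$ is a linear combination of the polynomials $\binom xi$ with $i<t$, and that
\[
\E\binom{J_{a,R}}i=\sum_{S\subseteq R\setminus\{a\},\ |S|=i}\Pr[\text{every member of $S$ is above $a$}].
\]
Thus all these scores are determined by querying the subsets of $Q$ of size $\min(t,k+1)$.

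Our procedure takes an accuracy parameter $\varepsilon>0$. For later use, we allow it to work with estimates $\widehat\score_R(a)$ that are within $\varepsilon$ of the true scores. Put $B:=N\bar p$, so that $0\le p(j)\le B$ for $0\le j\le k$. Each candidate $a\in Q$ has a \emph{balance} $d_a$, initially zero. The procedure repeats the following round.
\begin{enumerate}
\item Let $R:=\{a\in Q:d_a\ge0\}$.
\item Subtract $\widehat\score_R(a)$ from $d_a$ for each $a\in R$.
\item Add $\bar p+2\varepsilon$ to $d_a$ for each $a\in Q$.
\item If some $c$ has $d_c>1+kB$, stop and output such a $c$.
\end{enumerate}

\begin{lemma}\label{lem:balance}
The procedure stops within $\lfloor(1+kB)/\varepsilon\rfloor+1$ rounds, and its output is $(\bar p+3\varepsilon)$-safe in $Q$.
\end{lemma}

\begin{proof}
Each voter distributes $p(0)+\dots+p(|R|-1)\le N\bar p$ points among $R$. The estimates in a round therefore sum to at most $N(\bar p+\varepsilon)$, and the total balance grows by at least $N\varepsilon$. After $T$ rounds some balance is at least $T\varepsilon$, which proves the bound on the number of rounds.

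Next, every balance is at least $-B$ at the end of every round. Indeed, a balance can decrease only if it was nonnegative, and it then decreases by at most $B+\varepsilon-(\bar p+2\varepsilon)\le B$.

Now suppose $\supp_Q(A)>|A|(\bar p+3\varepsilon)$. We claim that $\sum_{a\in A}d_a\le1$ at the end of every round. This holds initially. Consider a round in which $R$ contains some $a\in A$. Every voter with $a\succ Q\setminus A$ has her favorite member of $R$ in $A$, and she gives that member at least one point. No voter gives negative points. Hence
\[
\sum_{b\in A\cap R}\widehat\score_R(b)\ge\supp_Q(A)-|A|\varepsilon>|A|(\bar p+2\varepsilon),
\]
and the total balance of $A$ does not increase. If instead $R\cap A=\emptyset$, then all balances in $A$ were negative. The new total is then less than $|A|(\bar p+2\varepsilon)<\supp_Q(A)\le1$. This proves the claim.

Combining the claim with the lower bound on balances, each member of $A$ has balance at most $1+(|A|-1)B\le1+kB$. So the output does not belong to $A$.
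\end{proof}

\begin{lemma}\label{lem:safe}
A $q^*(k,t)$-safe candidate in $Q$ can be identified from the responses to the queries $S\subseteq Q$ with $|S|=\min(t,k+1)$.
\end{lemma}

\begin{proof}
Take $p$ optimal in \eqref{eq:qstar}, and run the procedure with exact scores for $\varepsilon=1,\frac12,\frac13,\dots$. Some candidate $c$ is output infinitely often. The runs depend only on the responses. By Lemma~\ref{lem:balance}, $c$ is therefore $q^*(k,t)$-safe in every profile that agrees with them. A candidate with this property can be found by a finite computation, since for each $A$ the maximum of $\supp_Q(A)$ over such profiles is a linear program.
\end{proof}

For any quota $q>q^*(k,t)$, the limit is unnecessary: a single run with $\varepsilon=(q-q^*(k,t))/3$ finds a $q$-safe candidate.

\subsection{Characterization of quotas}

Two more lemmas take us from safe candidates to committees. For $W\subseteq D\subseteq C$, say that $W$ is \emph{$q$-proportional within $D$} if
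\[
\sol(A)>\ell q\quad\Longrightarrow\quad|W\cap A|\ge\min(\ell,|A\cap D|)
\]
for all nonempty $A\subseteq C$ and positive integers $\ell$. For $D=C$, this is $q$-PSC.

\begin{lemma}\label{lem:remove}
If $Q$ is $q$-proportional within $D$ and $c$ is $q$-safe in $Q$, then $Q\setminus\{c\}$ is $q$-proportional within $D$.
\end{lemma}

\begin{proof}
Suppose $\sol(A)>\ell q$. If $c\notin A$, removing $c$ does not affect $A$. If $c\in A$, then
\[
|A\cap Q|\,q\ge\supp_Q(A\cap Q)\ge\sol(A)>\ell q.
\]
So $Q$ contains at least $\ell+1$ members of $A$, and at least $\ell$ remain.
\end{proof}

\begin{lemma}\label{lem:monotone}
For all $k$ and $t$, we have $q^*(k+1,t)\le q^*(k,t)$.
\end{lemma}

\begin{proof}
Given $p$ admissible for $(k,t)$, let
\[
\tilde p(x):=\Big(1-\frac x{k+1}\Big)p(x)+\frac x{k+1}\,p(x-1).
\]
Its degree is at most that of $p$, because $p(x)-p(x-1)$ has smaller degree. We have $\tilde p(0)=p(0)$, and each of $\tilde p(1),\dots,\tilde p(k+1)$ is a convex combination of $p(0),\dots,p(k)$. So $\tilde p$ is admissible for $(k+1,t)$. In $\sum_{x=0}^{k+1}\tilde p(x)$, each $p(j)$ with $0\le j\le k$ has coefficient $1-\frac j{k+1}+\frac{j+1}{k+1}=\frac{k+2}{k+1}$. Hence the two polynomials have the same average.
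\end{proof}

\begin{theorem}\label{thm:main}
Fix a number of candidates $m\ge2$ and a query size $t\ge1$.
\begin{enumerate}
\item There is a deterministic $t$-query algorithm that outputs a ranking of $C$ whose top $k$ candidates satisfy $q^*(k,t)$-PSC, for every $k<m$ and every profile.
\item Let $k<n\le m$ and $q<q^*(n-1,t)$. For every randomized $t$-query algorithm that selects $k$ candidates, there is a profile and a candidate $c$ with $\sol(\{c\})>q$ such that $c$ is selected with probability at most $k/n$.
\end{enumerate}
In particular, $t$-query algorithms can guarantee $q$-PSC for $k$ seats if and only if $q\ge q^*(k,t)$. They can guarantee Hare-PSC if and only if $q^*(k,t)<\frac1k$.
\end{theorem}

\begin{proof}
For (1), let $W_m:=C$. For $k=m-1,\dots,1$, use Lemma~\ref{lem:safe} to find a $q^*(k,t)$-safe candidate in $W_{k+1}$, and remove it to obtain $W_k$. These nested sets define a ranking. We show by downward induction that $W_k$ satisfies $q^*(k,t)$-PSC. The set $W_m$ satisfies PSC for every quota. If $W_{k+1}$ satisfies $q^*(k+1,t)$-PSC, then it satisfies $q^*(k,t)$-PSC by Lemma~\ref{lem:monotone}. By Lemma~\ref{lem:remove}, so does $W_k$.

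For (2), fix a set $Q$ of $n$ candidates. Lemma~\ref{lem:dual} provides a $t$-balanced $\nu$ on $\{0,\dots,n-1\}$ with $\nu(0)=q^*(n-1,t)$. By Lemma~\ref{lem:construction}, the profiles $\bsigma^{c,\nu}$ for $c\in Q$ all give the same responses, so the algorithm has the same output distribution on each. Some $c\in Q$ is selected with probability at most $k/n$, and this candidate has solid support $\nu(0)>q$ in $\bsigma^{c,\nu}$.

The last two statements follow by taking $n=k+1$. For Hare-PSC, note that if $q^*(k,t)\ge\frac1k$, then the candidate $c$ above has solid support at least $\frac1k$ and must be selected.
\end{proof}

With $k=1$ and $n=m$, the proof of (2) recovers the plurality theorem of \citep{HHT}. We show next that $\nu(0)>\frac1m$ whenever $t<m$, so $c$ is the unique plurality winner of $\bsigma^{c,\nu}$.

\subsection{The Droop and Hare quotas}

To evaluate $q^*$, we use two classical facts. The first concerns the discrete Chebyshev polynomials \citep[Section 2.8]{Szego}. For each $n$ there are polynomials $h_{n,0},\dots,h_{n,n-1}$, with $\deg h_{n,j}=j$, that are orthonormal for the uniform distribution on $\{0,\dots,n-1\}$ and satisfy
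\begin{equation}\label{eq:hahn}
h_{n,j}(0)=\sqrt{(2j+1)\rho_{n,j}},\qquad\text{where}\quad\rho_{n,j}:=\prod_{i=1}^j\frac{n-i}{n+i}.
\end{equation}
The inequalities $e^{-2u/(1-u)}\le\frac{1-u}{1+u}\le e^{-2u}$ for $0\le u<1$ give
\begin{equation}\label{eq:rho}
e^{-j(j+1)/(n-j)}\le\rho_{n,j}\le e^{-j(j+1)/n}\qquad(0\le j<n).
\end{equation}

The second fact is Radau and Lobatto quadrature \citep[25.4.31--32]{AS}, rescaled to $[0,1]$. For each $t\ge1$ there is a random variable $X$ in $[0,1]$ whose moments of order less than $t$ are those of the uniform distribution, and which has
\[
\Pr[X=0]=w_t:=\frac1{\lfloor(t+1)^2/4\rfloor}.
\]
Its other values are $\lceil t/2\rceil-1$ points of $(0,1)$, together with the point $1$ when $t$ is even.

\begin{theorem}\label{thm:values}
The optimal quota has the following properties.
\begin{enumerate}
\item We have $q^*(k,t)\ge\frac1{k+1}$, with equality if and only if $t\ge k+1$. Thus Droop-PSC needs queries of size exactly $k+1$.
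\item For fixed $t$, the quota $q^*(k,t)$ decreases to $1/\lfloor(t+1)^2/4\rfloor$ as $k\to\infty$.
\item For all $k$ and $t$, writing $N=k+1$, we have $q^*(k,t)\le\dfrac1{N\big(1-e^{-t^2/(4N)}\big)}$.
\item The least query size that guarantees Hare-PSC lies between $(\sqrt{3/2}-o(1))\sqrt{k\ln k}$ and $(2+o(1))\sqrt{k\ln k}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), every admissible polynomial has $\bar p\ge\frac1N$. If $t\ge k+1$, the polynomial $\prod_{j=1}^k(1-x/j)$ attains this value. For the converse, let $1\le s\le k$. Orthonormality gives $|h_{N,s}(j)|\le\sqrt N$ for $0\le j\le k$, and it shows that $h_{N,s}$ is orthogonal to all polynomials of smaller degree. Hence
\begin{equation}\label{eq:perturb}
\nu(j):=\frac{1+\theta\,h_{N,s}(j)}N\quad\text{is an $s$-balanced distribution whenever }0\le\theta\le N^{-1/2}.
\end{equation}
If $t\le k$, taking $s=t$ and $\theta>0$ gives $\nu(0)>\frac1N$. Now apply Lemma~\ref{lem:dual}.

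For (2), draw $X$ as above, and then draw $J$ from the binomial distribution with parameters $k$ and $X$. Since $\E\binom Ji=\binom ki\E[X^i]$, the moments of $J$ of order less than $t$ would be unchanged if $X$ were uniform. In that case $J$ is uniform on $\{0,\dots,k\}$. So the law of $J$ is $t$-balanced, and $q^*(k,t)\ge\Pr[J=0]\ge w_t$.

Conversely, let $P(x)$ be the product of $(1-x/\xi)^2$ over the values $\xi\in(0,1)$ of $X$, multiplied by $1-x$ when $t$ is even. It has degree $t-1$, is nonnegative on $[0,1]$, and satisfies $\int_0^1P=\E[P(X)]=w_t$. The polynomial $p(x)=P(x/k)$ is admissible, and its average tends to $w_t$. Monotonicity is Lemma~\ref{lem:monotone}.

For (3), we may assume $t\le k$ by (1). Let $r=\lceil t/2\rceil$ and $K=\sum_{j<r}h_{N,j}(0)^2$. The polynomial
\[
p(x):=\Big(\frac1K\sum_{j<r}h_{N,j}(0)\,h_{N,j}(x)\Big)^2
\]
is admissible, and $\bar p=1/K$ by orthonormality. The identity $(2j+1)\rho_{N,j}=(N+j)\rho_{N,j}-(N+j+1)\rho_{N,j+1}$ makes the sum defining $K$ telescope:
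\[
K=N-(N+r)\rho_{N,r}=N\Big(1-\prod_{i=1}^r\frac{N-i}{N+i-1}\Big).
\]
The $i$th factor equals $\frac{1-u}{1+u}$ for $u=\frac{2i-1}{2N-1}$. The product is therefore at most $e^{-r^2/N}\le e^{-t^2/(4N)}$.

For (4), part (3) gives $q^*(k,t)<\frac1k$ as soon as $t>2\sqrt{N\ln N}$. In the other direction, fix $0<\gamma<\sqrt{3/2}$ and let $s=\lfloor\gamma\sqrt{k\ln k}\rfloor$. By \eqref{eq:hahn} and \eqref{eq:rho}, we have $h_{N,s}(0)^2\ge k^{1/2-\gamma^2-o(1)}$. For large $k$, the choice $\theta=1/(k\,h_{N,s}(0))$ is therefore allowed in \eqref{eq:perturb}, and it gives $\nu(0)=\frac1k$. Hence $q^*(k,t)\ge\frac1k$ for all $t\le s$.
\end{proof}

Parts (1)--(3) together show that $q^*(k,t)=\Theta(1/k+1/t^2)$ throughout the range of parameters.

\section{Query Complexity}

Theorem~\ref{thm:main} places no limit on the number of queries. We now ask how many are needed for a single committee size, first with exact responses and then with sampled voters.

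\subsection{Exact responses}

The following \emph{streaming algorithm} processes the candidates in a fixed order. It starts with $W=D$ equal to the first $k$ candidates. For each further candidate, it adds that candidate to both $W$ and $D$, and then removes from $W$ a candidate who is $q$-safe in $W$. Initially $W$ is $q$-proportional within $D$. Adding a candidate to both sets preserves this property, and so does the removal, by Lemma~\ref{lem:remove}. After $m-k$ steps, $W$ satisfies $q$-PSC.

Let $\cov(m,t,s)$ denote the least number of $t$-subsets of $C$ needed to cover all $s$-subsets.

\begin{theorem}\label{thm:queries}
Let $\frac1{k+1}\le q<1$, let $t^*$ be the least integer with $q^*(k,t^*)\le q$, and let $t^*\le t\le m$. Consider deterministic $t$-query algorithms that guarantee $q$-PSC for $k$ seats.
\begin{enumerate}
\item An adaptive algorithm needs at least $(m-k)/t$ queries, and $(m-k)\binom{k+1}{t^*}$ suffice. If $t\ge k+1$, then $\big\lceil\frac{m-k}{t-k}\big\rceil$ suffice.
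\item A nonadaptive algorithm needs at least $\binom m{t^*}\big/\big(\binom t{t^*}\binom{k+1}{t^*}\big)$ queries, and $\cov(m,t,t^*)$ suffice. For Droop-PSC, the optimal number is exactly $\cov(m,t,k+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $2\le t^*\le k+1$, since $q^*(k,1)=1$ and $q^*(k,k+1)=\frac1{k+1}$. By Lemma~\ref{lem:safe}, each step of the streaming algorithm uses only the $t^*$-subsets of the current $k+1$ candidates. This gives the first upper bound in (1) and the upper bound in (2). If $t\ge k+1$, one query containing $W$ and the next $t-k$ candidates supplies the information for $t-k$ steps.

For the lower bound in (1), let all voters share one ranking. If fewer than $(m-k)/t$ queries are made, then more than $k$ candidates never appear in a query, and one of them is not selected. Moving this candidate to the top of the ranking changes no response and produces a violation of $q$-PSC.

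For the lower bound in (2), suppose some set $Q$ of $k+1$ candidates meets every query in fewer than $t^*$ candidates. There is a $(t^*-1)$-balanced $\nu$ with $\nu(0)>q$. By Lemma~\ref{lem:construction}, the algorithm returns the same committee on all the profiles $\bsigma^{c,\nu}$ with $c\in Q$. This committee omits some $c\in Q$, so it violates $q$-PSC on $\bsigma^{c,\nu}$.

Thus every $(k+1)$-set must meet some query in at least $t^*$ candidates. For Droop-PSC we have $t^*=k+1$, and this is exactly the covering condition. In general, one query serves at most $\binom t{t^*}\binom{m-t^*}{k+1-t^*}$ such sets. The bound follows from the identity $\binom m{k+1}\binom{k+1}{t^*}=\binom m{t^*}\binom{m-t^*}{k+1-t^*}$.
\end{proof}

The streaming algorithm also protects groups that are far from solid. Suppose that for every $a\in A$ and every set $S$ of at most $k$ candidates outside $A$, more than an $\ell q$ fraction of voters have $a\succ S$. These voters may be different for each $a$ and $S$. Then $\supp_Q(A\cap Q)>\ell q$ for every $(k+1)$-set $Q$ that meets $A$, which is all that the proof of Lemma~\ref{lem:remove} uses. So $A$ still receives $\min(\ell,|A|)$ seats. For $k=1$ and $q=\frac12$, this is the Smith criterion.

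\subsection{Sampled voters}\label{sec:samples}

Now suppose that each query $S$ returns a single independent sample from $\bsigma|_S$. In other words, each arriving voter ranks one set of at most $t$ candidates, which may depend on earlier responses. The following standard property of the polynomials $h_{n,j}$ measures how much information a smaller ballot retains.

\begin{lemma}\label{lem:thin}
Let $1\le n'\le n$. Order $n$ candidates uniformly at random, and fix a subset of $n'$ of them containing a candidate $a$. Let $J$ count the candidates above $a$, and let $I$ count those in the subset. For $j<n'$, put $\lambda_j:=\sqrt{\rho_{n',j}/\rho_{n,j}}$. Then
\[
\E[h_{n',j}(I)\mid J]=\lambda_jh_{n,j}(J)\qquad\text{and}\qquad\E[h_{n,j}(J)\mid I]=\lambda_jh_{n',j}(I).
\]
For $n'\le j<n$, we have $\E[h_{n,j}(J)\mid I]=0$.
\end{lemma}

\begin{proof}
Both $I$ and $J$ are uniform on their ranges. We first check that conditioning either variable on the other does not increase the degree of a polynomial. In one direction, $\E[\binom Ii\mid J]$ is a constant multiple of $\binom Ji$. For the other, generate the order by sorting independent uniform numbers in $[0,1]$ from smallest to largest. Given $I$, the number $U$ assigned to $a$ has the distribution $\mathrm{Beta}(I+1,n'-I)$, and $J-I$ is binomial with parameters $n-n'$ and $U$. Thus
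\[
\E\left[\binom{J-I}i\;\middle|\;I\right]=\binom{n-n'}i\frac{(I+1)\cdots(I+i)}{(n'+1)\cdots(n'+i)},
\]
which has degree at most $i$ in $I$.

It follows that $\E[h_{n',i}(I)h_{n,j}(J)]=0$ for $i\ne j$: condition on $J$ if $i<j$, and on $I$ if $i>j$. Expanding the conditional expectations in the two orthonormal bases gives all three identities, with $\lambda_j=\E[h_{n',j}(I)h_{n,j}(J)]$. Since $J=0$ forces $I=0$, the first identity gives $\lambda_j=h_{n',j}(0)/h_{n,j}(0)$. By \eqref{eq:hahn}, this is the stated value.
\end{proof}

\begin{theorem}\label{thm:samples}
Let $k\ge2$ and $t_0:=\big\lceil2\sqrt{(k+1)\ln(2k+2)}\,\big\rceil$.
\begin{enumerate}
\item If $t\ge\min(2t_0,k+1)$ and $0<\eta\le\frac12$, then $m\,k^{O(1+k/t)}\log(m/\eta)$ voters suffice to find a committee that satisfies Hare-PSC with probability at least $1-\eta$.
\item For all sufficiently large $k$, all $m>k$, and all $t$, an algorithm that satisfies Hare-PSC with probability at least $1-\frac1{2k+2}$ on every profile needs at least $k^{k/t-3}$ voters.
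\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $p$ be optimal for $(k,t_0)$. Theorem~\ref{thm:values}(3) gives $\bar p\le1/(k+\frac12)$, so $B\le2$. Set $\varepsilon=\frac1{4k(2k+1)}$, so that $\bar p+3\varepsilon<\frac1k$. Run the streaming algorithm, finding safe candidates with the procedure of Lemma~\ref{lem:balance}, and abort any run that exceeds the bound on its rounds. This requires $O(mk^4)$ score estimates in total. If all of them are within $\varepsilon$, the output satisfies Hare-PSC.

It remains to estimate $\score_R(a)$. Let $n=|R|$. If $n\le t$, ask a voter to rank $R$ and record $p(J_{a,R})\in[0,2]$. Otherwise $2t_0\le t<n\le k+1$. Write $p=\sum_{j<t_0}\hat p_jh_{n,j}$, and note that $\sum_j\hat p_j^{\,2}\le4$. With $\lambda_j$ as in Lemma~\ref{lem:thin} for $n'=t$, define
\[
g:=\sum_{j<t_0}\frac{\hat p_j}{\lambda_j}\,h_{t,j}.
\]
Show a voter $a$ together with $t-1$ other members of $R$ chosen uniformly at random, and let $I$ be the number she ranks above $a$. Given her ranking, $I$ has the same law as in Lemma~\ref{lem:thin} conditioned on $J=J_{a,R}$. Hence $\E[g(I)]=\score_R(a)$.

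By \eqref{eq:rho}, we have $\lambda_j^2\ge\rho_{t,j}\ge e^{-2t_0^2/t}$ for $j<t_0$. Orthonormality then gives
\[
\max_{0\le i<t}g(i)^2\le t\sum_{j<t_0}\frac{\hat p_j^{\,2}}{\lambda_j^2}\le4t\,e^{2t_0^2/t}=k^{O(1+k/t)}.
\]
We use fresh voters for each estimate. By Hoeffding's inequality and a union bound, $k^{O(1+k/t)}\log(m/\eta)$ voters per estimate make all estimates accurate with probability at least $1-\eta$.

For (2), let $s=\lceil\sqrt{k\ln k}\rceil$, and take $\nu$ from \eqref{eq:perturb} with $\theta=1/(k\,h_{N,s}(0))$. By \eqref{eq:hahn} and \eqref{eq:rho},
\[
\rho_{N,s}\ge k^{-1-o(1)}\qquad\text{and}\qquad\theta^2\le k^{-3/2+o(1)}.
\]
So $\nu$ is a distribution for large $k$, and $\nu(0)=\frac1k$. Fix a set $Q$ of $k+1$ candidates. On $\bsigma^Q$, the algorithm omits some $c\in Q$ with probability at least $\frac1N$. On $\bsigma^{c,\nu}$, omitting $c$ violates Hare-PSC, so it happens with probability at most $\frac1{2N}$. The two transcripts are therefore at total variation distance at least $\frac1{2N}$.

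Consider one query $S$, and let $n'=|S\cap Q|\le t$. If $c\notin S$ or $n'\le s$, the response has the same law in both profiles. Otherwise, by Lemma~\ref{lem:thin}, its likelihood ratio under $\bsigma^{c,\nu}$ relative to $\bsigma^Q$ is $1+\theta\lambda_sh_{n',s}(I)$, where $I$ counts the members of $S$ above $c$. The Kullback--Leibler divergence of the response is at most its $\chi^2$-divergence, which is
\[
\theta^2\lambda_s^2=\frac{\theta^2}{\rho_{N,s}}\,\rho_{n',s}\le e^{-s(s+1)/t}\le k^{-k/t}
\]
for large $k$. With $T$ voters, the chain rule and Pinsker's inequality bound the distance between the transcripts by $\sqrt{Tk^{-k/t}/2}$. Hence $T\ge k^{k/t}/(2N^2)\ge k^{k/t-3}$.
\end{proof}

\section{Discussion}

Short ballots cannot reproduce the outcome of STV, but they can deliver its proportionality guarantee. The ballot length required is set by the number of seats and the quota, and it does not grow with the number of candidates. Program \eqref{eq:qstar} gives the exact tradeoff. Its solutions pass from the Borda count at $t=2$ to plurality at $t=k+1$, and the same balancing procedure turns each of them into an optimal proportional rule.

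The results also separate what short ballots determine from what they reveal efficiently. Ballots of length $\Theta(\sqrt{k\log k})$ contain enough information for the Hare quota, but extracting it with error probability $O(1/k)$ takes a superpolynomial number of voters. With ballots whose length is a constant fraction of $k$, a number of voters polynomial in $k$ and nearly linear in $m$ is enough.

Several questions remain. We have not determined the leading constant in Theorem~\ref{thm:values}(4), nor the number of voters needed when a constant error probability is allowed. Our algorithms also rely on the fact that a solid coalition stays solid when candidates are removed. Axioms that refer to rank positions, such as those of Brill and Peters \citep{BP}, lack this property, and finding their exact thresholds seems to need a different method.

\begin{thebibliography}{99}\small

\bibitem{AS} M. Abramowitz and I. A. Stegun. \emph{Handbook of Mathematical Functions}. National Bureau of Standards, 1964.

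\bibitem{ALPPR} H. Aziz, P. Lederer, D. Peters, J. Peters, and A. Ritossa. Committee monotonicity and proportional representation for ranked preferences. In \emph{EC}, 2025. arXiv:2406.19689.

\bibitem{BS} M. Bentert and P. Skowron. Comparing election methods where each voter ranks only few candidates. In \emph{AAAI}, 2020.

\bibitem{BP} M. Brill and J. Peters. Robust and verifiable proportionality axioms for multiwinner voting. In \emph{EC}, 2023.

\bibitem{CRTW} M. Charikar, P. Ramakrishnan, Z. Tan, and K. Wang. Metric distortion for tournament voting and beyond. In \emph{EC}, 2025.

\bibitem{CGKPT} F. Chierichetti, M. Giacchini, R. Kumar, A. Panconesi, and A. Tomkins. Tight bounds for learning RUMs from small slates. In \emph{NeurIPS}, 2024.

\bibitem{DP} C. Dong and J. Peters. Proportional multiwinner voting with dynamic candidate sets. In \emph{ICML}, 2025.

\bibitem{Dummett} M. Dummett. \emph{Voting Procedures}. Oxford University Press, 1984.

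\bibitem{HPSWY} N. Haghtalab, A. D. Procaccia, H. Shao, S. L. Wang, and K. Yang. Pluralistic leaderboards. arXiv:2606.02547, 2026.

\bibitem{HHT} D. Halpern, S. Hossain, and J. Tucker-Foltz. Computing voting rules with elicited incomplete votes. In \emph{EC}, 2024. arXiv:2402.11104.

\bibitem{HKPTW} D. Halpern, G. Kehne, A. D. Procaccia, J. Tucker-Foltz, and M. W\"uthrich. Representation with incomplete votes. In \emph{AAAI}, 2023.

\bibitem{Hill} I. D. Hill. Sequential STV. \emph{Voting Matters}, 2, 1994.

\bibitem{KLS} J. Kahn, N. Linial, and A. Samorodnitsky. Inclusion-exclusion: exact and approximate. \emph{Combinatorica}, 16, 1996.

\bibitem{Kehne} G. Kehne. Proportionality from sampled approvals. arXiv:2606.10446, 2026.

\bibitem{LN} N. Linial and N. Nisan. Approximate inclusion-exclusion. \emph{Combinatorica}, 10, 1990.

\bibitem{Meek} B. L. Meek. Une nouvelle approche du scrutin transf\'erable. \emph{Math\'ematiques et Sciences Humaines}, 25, 1969.

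\bibitem{Prekopa} A. Pr\'ekopa. The discrete moment problem and linear programming. \emph{Discrete Applied Mathematics}, 27, 1990.

\bibitem{Schulze} M. Schulze. The Schulze method of voting. arXiv:1804.02973, 2018.

\bibitem{Szego} G. Szeg\H{o}. \emph{Orthogonal Polynomials}. American Mathematical Society, fourth edition, 1975.

\bibitem{Woodall} D. R. Woodall. Properties of preferential election rules. \emph{Voting Matters}, 3, 1994.

\end{thebibliography}

\end{document}
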